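\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Ass}[Thm]{Assumption}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{Eg}[Thm]{Example}

\newcommand{\p}{\mathbb{P}}
\newcommand{\q}{\mathbb{Q}}
\newcommand{\e}{\mathbb{E}}
\newcommand{\real}{\mathbb{R}}
\newcommand{\1}{{\bf 1}}
\newcommand{\mf}{\mathcal{F}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\ep}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\ua}{\underline{a}}
\newcommand{\oa}{\overline{a}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\allowdisplaybreaks

\begin{document}

\title{Sharp density bounds for SDEs with path--dependent drift of arbitrary growth}
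\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider SDEs with a bounded, uniformly elliptic and spatially H\"older continuous diffusion matrix. The drift is measurable, path--dependent and dominated by $\Phi(\sup_{s\le t}|X_s|)$, where $\Phi$ is an arbitrary nondecreasing function. We bound the probability density function from above and below by two explicit variational expressions, with constants independent of $\Phi$, and we construct drifts which show that both bounds are sharp up to arbitrarily small losses. For drifts of linear growth we obtain continuity of the density and a Gaussian two--sided bound with optimal variances and an optimal polynomial prefactor. Taguchi and Tanaka proved a Gaussian two--sided bound under sub--linear growth. We also show that linear growth of $\Phi$ is necessary for either Gaussian bound to hold over the class.\\
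\textbf{2020 Mathematics Subject Classification}: 60H10; 35K08; 60F10; 93E20\\
\textbf{Keywords}: Probability density function; Path--dependent drift; Gaussian two--sided bound; Linear and super--linear growth; Maruyama--Girsanov theorem; Extremal drift
\end{abstract}

\tableofcontents

\section{Introduction}

Consider the $d$-dimensional stochastic differential equation (SDE)
\begin{align}\label{SDE}
\rd X_t=b(t,X)\rd t+\sigma(t,X_t)\rd W_t,\quad t\in[0,T],\quad X_0=x\in\real^d,
\end{align}
where $W$ is a standard Brownian motion, and $a=\sigma\sigma^{\top}$ is H\"older continuous in space with eigenvalues in $[\ua,\oa]\subset(0,\infty)$. We ask how large and how small the probability density function (pdf) $p^b_t(x,\cdot)$ of $X_t$ can be when the only information on the drift is a growth bound
\begin{align}\label{growth}
|b(s,w)|\le\Phi(w^*_s),\qquad w^*_s:=\sup_{r\le s}|w_r|.
\end{align}

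The case of constant $\Phi$ is well understood. For additive noise, Qian and Zheng \cite{QZ02} and Ba\~nos and Kr\"uhner \cite{BK} identified the extremal densities as those of bang--bang diffusions, and Kr\"uhner and Xu \cite{KX} gave a local upper bound. Gaussian two--sided bounds for bounded path--dependent drifts were proved by Makhlouf \cite{Ma} for additive noise and by Kusuoka \cite{Ku} for variable $\sigma$.

Most results for unbounded drifts concern Markovian equations. Qian and Zheng \cite{QZ04} treated Brownian motion with a drift of linear growth (see also Downes \cite{Do}). For variable $\sigma$, Gaussian bounds centred at the flow of the drift are due to Delarue and Menozzi \cite{DM} for Lipschitz drifts, and to Menozzi, Pesce and Zhang \cite{MPZ} for measurable drifts with $|b(t,z)-b(t,z')|\le K(1+|z-z'|)$. Singular perturbations of such drifts are studied in \cite{MP,RZ}. The condition of \cite{MPZ} bounds the oscillation of $b$ on unit balls. It is therefore stronger than linear growth, and it excludes for instance $b(z)=z\sin z$.

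Drifts which are both unbounded and path--dependent were considered by Taguchi and Tanaka \cite{TT}, whose paper is the closest to ours. They constructed the pdf under linear growth. Their continuity result and Gaussian two--sided bound (Theorem 3.4 in \cite{TT}) require sub--linear growth, because the proof uses higher moments of the Girsanov density. Their upper bound contains a factor $\exp(c|x|^2)$.

In this paper we answer the question for every nondecreasing $\Phi$. For $\sigma=I$, the main result (Theorem \ref{main}) says that the supremum and the infimum of $p^b_t(x,y)$ over the drifts \eqref{growth} are, respectively,
\begin{gather*}
\sup_{\vp}\,\big(t^{-1/2}+\Phi(\vp^*_t)\big)^d\exp\Big(-\frac12\int_0^t\big(|\dot\vp_s|-\Phi(\vp^*_s)\big)_+^2\rd s\Big),\\
\sup_{\vp}\,t^{-d/2}\exp\Big(-\frac12\int_0^t\big(|\dot\vp_s|+\Phi(\vp^*_s)\big)^2\rd s\Big),
\end{gather*}
where $\vp$ runs over the paths from $x$ to $y$. This holds for all $t\le T$ and all $x,y$, up to a factor $1\pm\ep$ in the exponent, a shift by $\ep\sqrt t$ in the argument of $\Phi$, and a multiplicative constant independent of $\Phi,t,x,y$. For variable $\sigma$ we determine the supremum with the same precision. The exponent of the infimum is then determined up to the ratio $\ua/\oa$, and an example shows that this ratio cannot be replaced by $1$.

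For $\Phi(r)=K(1+r)$ the theorem removes the sub--linear growth assumption from \cite{TT}, and it replaces the factor $\exp(c|x|^2)$ by a polynomial of optimal degree (Theorem \ref{linear}). The upper bound reads
\begin{align*}
p^b_t(x,y)\le C\big(t^{-1/2}+|x|\big)^d\exp\bigg(-(1-\ep)\frac{K\big(|y-x|-(e^{Kt}-1)(1+|x|)\big)_+^2}{\oa\,(e^{2Kt}-1)}\bigg).
\end{align*}
Beyond linear growth, neither Gaussian bound holds over the class \eqref{growth} (Corollary \ref{necessity}).

The proof uses no higher moments of the Girsanov density of an unbounded drift. We follow the solution by a path of finite action, in the sense of Freidlin and Wentzell \cite{FW}, and use the noise for smoothing only on a final time interval whose length is adapted to the drift along that path. The sources of the individual devices are indicated where they are used.

Section \ref{Sec_sde} contains the assumptions and a short time estimate. In section \ref{Sec_pdf} we state the main theorem (subsection \ref{Sub_main}), prove bounds for a given drift (subsection \ref{Sub_given}) and construct the extremal drifts (subsection \ref{Sub_ext}). Section \ref{Sec_growth} treats linear and super--linear growth. A finite dimensional minimization problem is deferred to the Appendix.

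\subsection*{Notations}
The horizon $T>0$ is fixed. We write $\|w\|_s=w^*_s$, $r_+=\max(r,0)$, and $g_c(\tau,v)=\tau^{-d/2}\exp(-c|v|^2/\tau)$. The Lebesgue measure of $A\subset\real^d$ is $|A|$. We denote by $\cH_t(x,y)$ the set of absolutely continuous $\vp:[0,t]\to\real^d$ with $\dot\vp\in L^2$, $\vp_0=x$ and $\vp_t=y$. Constants $C\ge1$ may change from line to line. Unless stated otherwise, they depend only on $d$, $T$, the constants in Assumption \ref{Ass} (ii), and the parameters $\ep,\eta,\theta$ of the statement at hand. In particular they do not depend on $b,\Phi,t,x,y$.

\section{SDEs with locally bounded and path--dependent drift}\label{Sec_sde}

The following assumption is in force throughout the paper.

\begin{Ass}\label{Ass}
\begin{itemize}
\item[(i)] The drift $b:[0,T]\times C([0,T];\real^d)\to\real^d$ is Borel, $b(s,w)$ depends only on $w|_{[0,s]}$, and $b$ is bounded on $\{(s,w):w_s^*\le R\}$ for each $R>0$.
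\item[(ii)] The map $\sigma:[0,T]\times\real^d\to\real^{d\times d}$ is Borel. There are $\ua,\oa,[a]_\alpha>0$ and $\alpha\in(0,1)$ such that $a=\sigma\sigma^\top$ satisfies, for all $s,z,z',\xi$,
\begin{align*}
\ua|\xi|^2\le\langle a(s,z)\xi,\xi\rangle\le\oa|\xi|^2,\qquad\|a(s,z)-a(s,z')\|\le[a]_\alpha|z-z'|^\alpha .
\end{align*}
\end{itemize}
\end{Ass}

No regularity in time is required. We put $|v|^2_{s,z}=\langle a(s,z)^{-1}v,v\rangle$. By (ii),
\begin{align}\label{metric}
|v|^2_{s,z}\le\big(1+\ua^{-1}[a]_\alpha|z-z'|^\alpha\big)|v|^2_{s,z'}.
\end{align}

The martingale problem for the equation without drift is well posed \cite{SV}. We use the following case of Theorem 1.2 (i) in \cite{MPZ}, applied with zero drift and diffusion coefficient $a^{1/2}$.

\begin{Lem}[\cite{MPZ}]\label{driftless}
The equation without drift has a transition density $q(s,z;t,y)$ which is continuous in $z$ and $y$. For $0\le s<t\le T$ and $z,y\in\real^d$,
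\begin{align*}
C^{-1}g_C(t-s,y-z)\le q(s,z;t,y)\le Cg_{1/C}(t-s,y-z).
\end{align*}
\end{Lem}

Fix $t\in(0,T]$ and $x\in\real^d$. Let $X$ be the canonical process on $C([0,t];\real^d)$, and let $\q$ be the law of the solution without drift. Define
\begin{align*}
\rd\p^b=\exp\Big(\int_0^t\langle a(s,X_s)^{-1}b(s,X),\rd X_s\rangle-\frac12\int_0^t|b(s,X)|^2_{s,X_s}\rd s\Big)\rd\q .
\end{align*}
For bounded $b$, the Maruyama--Girsanov theorem shows that $\p^b$ is the law of the unique weak solution of \eqref{SDE}. A stochastic integral vanishes almost surely on the set where its quadratic variation vanishes. This gives the \emph{locality property}: if two drifts agree along all paths of a Borel set $G$, then the two measures agree on $G$. By truncation, $\p^b$ is in general the law of the solution restricted to the event that it has not exploded by time $t$. Under linear growth there is no explosion, by Gronwall's inequality.

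Since $\p^b\ll\q$, the law of $X_t$ under $\p^b$ has a density. We always use the version
\begin{align*}
p_t^b(x,y)=\liminf_{r\downarrow0}\frac{\p^b(|X_t-y|<r)}{|\{z:|z-y|<r\}|},
\end{align*}
which is the continuous version whenever there is one.

For bounded $b$, the conditional law of $X$ given its past up to a stopping time is almost surely the law of the solution started from that past. Hence locality and the next lemma also apply to such conditional laws.

Gaussian bounds for bounded drifts are known from \cite{Ku}. We need them uniformly in a moving frame, so we include a proof. It iterates H\"older's inequality with varying exponents, in the spirit of Davies and Simon \cite{DS}.

\begin{Lem}\label{step}
Let $0\le s<t\le T$, $\tau=t-s$ and $\gamma\in(0,1]$. Let $c:[s,t]\to\real^d$ be bounded, Borel and deterministic. Suppose that $\rd X_r=b_r\rd r+\sigma(r,X_r)\rd W_r$ on $[s,t]$ and $X_s=z$, where $b$ is progressively measurable and $|b_r-c_r|\le\gamma\tau^{-1/2}$. There is a constant $C_1\ge1$, independent of $c$ and $\gamma$, such that the pdf $p$ of $X_t$ satisfies, for a.e.\ $y$,
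\begin{align*}
C_1^{-1}g_{C_1}(\tau,v)\le p(y)\le C_1g_{1/C_1}(\tau,v),\qquad v:=y-z-\int_s^tc_r\rd r .
\end{align*}
If $c=0$, then also $|p(y)-q(s,z;t,y)|\le C_1\sqrt\gamma\,g_{1/C_1}(\tau,v)$ a.e.
\end{Lem}

\begin{proof}
The coefficient $\sigma(r,\cdot+\int_s^rc_u\rd u)$ satisfies Assumption \ref{Ass} (ii) with the same constants, so we may take $c=0$. Let $\p$ be the underlying measure, and let $\q$ be the equivalent measure under which the drift is removed. Let $(\p_1,\p_2)$ be either $(\p,\q)$ or $(\q,\p)$. The Girsanov integrand is bounded by $\gamma(\ua\tau)^{-1/2}$. Thus for $r<r'$, $\theta\in(0,1)$ and $\mf_{r'}$-measurable $\xi\ge0$, H\"older's inequality gives
\begin{align}\label{holder}
\e_1[\xi^\theta|\mf_r]\le\exp\Big(\frac{\gamma^2(r'-r)}{2\ua\tau(1-\theta)}\Big)\e_2[\xi|\mf_r]^\theta .
\end{align}
Let $0<|A|<\infty$, and suppose that
\begin{align}\label{hyp}
\p_2(X_t\in A|\mf_r)\le M|A|(t-r)^{-d/2},\qquad r\in[s,t).
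\end{align}
Put $m=M|A|\tau^{-d/2}$, $r_k=t-4^{-k}\tau$, $\theta_k=1-\gamma2^{-k-1}$ and $H_k=2^{-kd}m^{-1}\p_2(X_t\in A|\mf_{r_k})$. Then $H_k\in[0,1]$ and $\e_2[H_{k+1}|\mf_{r_k}]=2^{-d}H_k$. Since $H_{k+1}^{\theta_{k+1}}\le H_{k+1}^{\theta_k}$, \eqref{holder} yields
\begin{align*}
2^{(k+1)d}\,\e_1\big[H_{k+1}^{\theta_{k+1}}\big]\le e^{\gamma2^{-k}/\ua}\,2^{d\gamma2^{-k-1}}\,2^{kd}\,\e_1\big[H_k^{\theta_k}\big].
\end{align*}
By martingale convergence, $2^{kd}H_k^{\theta_k}\ge2^{kd}H_k\to m^{-1}\1_A(X_t)$ almost surely. Iteration and Fatou's lemma give
\begin{align}\label{compare}
m^{-1}\p_1(X_t\in A)\le e^{C\gamma}\big(m^{-1}\p_2(X_t\in A)\big)^{1-\gamma/2}.
\end{align}

By Lemma \ref{driftless}, \eqref{hyp} holds for $\p_2=\q$. We run the above argument on $[r,t]$, conditionally on $\mf_r$, and find that \eqref{hyp} also holds for $\p_2=\p$ with a larger constant $M$. With this $M$, \eqref{compare} holds in both directions.

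Shrinking $A$ to a point, we see that for a.e.\ $y$ the numbers $u=\tau^{d/2}p(y)/M$ and $h=\tau^{d/2}q(s,z;t,y)/M$ lie in $[0,1]$ and satisfy
\begin{align*}
u\le e^{C\gamma}h^{1-\gamma/2},\qquad h\le e^{C\gamma}u^{1-\gamma/2}.
\end{align*}
Hence $C^{-1}h^2\le u\le C\sqrt h$, which gives the Gaussian bounds. Since $\xi^{1-\gamma/2}\le\xi+\gamma/2$ on $[0,1]$, we also have $|u-h|\le C\gamma$. The last claim follows from $|u-h|^2\le C\gamma(u+h)$.
\end{proof}

\begin{Cor}\label{bounded}
If $|b|\le B$, then $p^b_t(x,\cdot)$ is continuous and is bounded by $C(t^{-1/2}+B)^d$.
\end{Cor}

\begin{proof}
For the bound, apply Lemma \ref{step} conditionally on $\mf_{t-\tau}$, with $\tau=(t^{-1/2}+B)^{-2}$. For small $\tau$, the same lemma shows that the continuous function $y\mapsto\e[q(t-\tau,X_{t-\tau};t,y)]$ differs a.e.\ from $p_t^b(x,\cdot)$ by at most $C(B\sqrt\tau)^{1/2}\|p^b_{t-\tau}(x,\cdot)\|_\infty$. This tends to $0$ with $\tau$.
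\end{proof}

\section{PDF under an arbitrary growth condition}\label{Sec_pdf}

\subsection{Sharp two--sided bounds}\label{Sub_main}

Let $\Phi:[0,\infty)\to[0,\infty)$ be nondecreasing, and let $\cD(\Phi)$ be the class of drifts which satisfy \eqref{growth}. For $\delta\in\real$ put $\Phi_\delta(r)=\Phi((r+\delta)_+)$. For $\vp\in\cH_t(x,y)$ define
\begin{align*}
I^-(\vp;\Phi)&=\frac12\int_0^t\min_{|\beta|\le\Phi(\vp^*_s)}|\dot\vp_s-\beta|^2_{s,\vp_s}\rd s,\\
I^+(\vp;\Phi)&=\frac12\int_0^t\max_{|\beta|\le\Phi(\vp^*_s)}|\dot\vp_s-\beta|^2_{s,\vp_s}\rd s.
\end{align*}
These are the costs of following $\vp$ when the drift helps, respectively hinders, as much as it can. By ellipticity,
\begin{align}\label{euclid}
\frac{S^\pm}{2\oa}\le I^\pm\le\frac{S^\pm}{2\ua},\qquad\text{where}\quad S^\pm(\vp;\Phi):=\int_0^t\big(|\dot\vp_s|\pm\Phi(\vp_s^*)\big)_+^2\rd s .
\end{align}
For $\kappa>0$ we set
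\begin{align*}
\cU_t(x,y;\Phi,\kappa)&=\sup_{\vp\in\cH_t(x,y)}\big(t^{-1/2}+\Phi(\vp^*_t)\big)^de^{-\kappa I^-(\vp;\Phi)}\in(0,\infty],\\
\cL_t(x,y;\Phi,\kappa)&=\sup_{\vp\in\cH_t(x,y)}t^{-d/2}e^{-\kappa I^+(\vp;\Phi)} .
\end{align*}

\begin{Thm}\label{main}
For each $\ep\in(0,1)$ there is $C=C(\ep,d,T,\alpha,[a]_\alpha,\ua,\oa)$ with the following property. For every nondecreasing $\Phi$ and all $(t,x,y)\in(0,T]\times\real^d\times\real^d$, with $\delta=\ep\sqrt t$,
\begin{align}
C^{-1}\cU_t(x,y;\Phi_{-\delta},1+\ep)&\le\sup_{b\in\cD(\Phi)}p^b_t(x,y)\le C\,\cU_t(x,y;\Phi_{\delta},1-\ep),\label{main_U}\\
C^{-1}\cL_t(x,y;\Phi_{\delta},1+\ep)&\le\inf_{b\in\cD(\Phi)}p^b_t(x,y)\le C\,\cL_t\big(x,y;\Phi_{-\delta},(1-\ep)\ua/\oa\big).\label{main_L}
\end{align}
The same is true if the supremum and the infimum are taken only over bounded $b\in\cD(\Phi)$.
\end{Thm}

\begin{Rem}\label{ratio}
The two sides of \eqref{main_U} match for every $\sigma$. Those of \eqref{main_L} match when $a$ is a constant multiple of the identity. In general the factor $\ua/\oa$ cannot be replaced by $1$, as the following example shows.

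Take $d=1$, $t=1$, $x=y=0$, $\Phi\equiv B>8$ and $R=B/8$. Let $a(z)=1$ for $|z|\le R-1$ and $a(z)=4$ for $|z|\ge R$, with affine interpolation. The constants of Assumption \ref{Ass} (ii) do not depend on $B$. A path in $\cH_1(0,0)$ which stays in $\{|z|\le R-1\}$ has $I^+\ge B^2/2$. Since $(|v|+B)^2\ge4B|v|$, any other path has $I^+\ge4B(R-1)=B^2/2-4B$.

On the other hand, let $b\in\cD(\Phi)$ and $\rho=\inf\{s:|X_s|=R\}\wedge\frac78$. Given $\mf_\rho$, consider the path which waits at $X_\rho$ until time $7/8$ and then goes straight to $0$. It has $I^+\le B^2/8+B^2/4$. The first inequality of \eqref{main_L}, applied conditionally on $\mf_\rho$, and Fatou's lemma give
\begin{align*}
\inf_{b\in\cD(\Phi)}p_1^b(0,0)\ge C^{-1}e^{-(1+\ep)3B^2/8}.
\end{align*}
For small $\ep$ and $B\to\infty$, this is not $O(\cL_1(0,0;\Phi,1-\ep))$. We do not determine the exact exponent of the infimum for an individual general $\sigma$.
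\end{Rem}

\subsection{Bounds for a given drift}\label{Sub_given}

We first estimate the pdf for one drift, with no growth condition. For $\vp\in\cH_t(x,y)$, let $\cT_\delta(\vp)$ be the tube of continuous paths $w$ with $w_0=x$ and $\|w-\vp\|_t\le\delta$. Let $\underline J_\delta(\vp)$ and $\overline J_\delta(\vp)$ be the infimum and the supremum over $w\in\cT_\delta(\vp)$ of
\begin{align*}
\frac12\int_0^t|\dot\vp_s-b(s,w)|^2_{s,\vp_s}\rd s,
\end{align*}
and let
\begin{align*}
\omega_\delta(\vp)=1+\sqrt t\,\sup\big\{|b(s,w)-b(s,w')|:s\le t,\ w,w'\in\cT_\delta(\vp)\big\}.
\end{align*}
A path $w$ which stays in the tube up to time $r$ can be continued inside it by $u\mapsto\vp_u+w_r-\vp_r$. Bounds on $b$ in the tube therefore apply to such a path up to time $r$.

\begin{Prop}\label{given}
Let $\ep\in(0,1)$, $(t,x,y)\in(0,T]\times\real^d\times\real^d$ and $\delta=\ep\sqrt t$.
\begin{itemize}
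\item[(i)] For $R\ge0$, let $\Sigma_R$ be the supremum of $\omega_\delta(\vp)^de^{-(1-\ep)\underline J_\delta(\vp)}$ over all $\vp\in\cH_t(x,y)$ with $\vp^*_t\ge R-\delta$. Then, for all sufficiently small balls $A$ centred at $y$,
\begin{align*}
\p^b(X_t\in A,\ X_t^*\ge R)\le Ct^{-d/2}\Sigma_R|A|.
\end{align*}
In particular, $p_t^b(x,y)\le Ct^{-d/2}\Sigma_0$.
\item[(ii)] For every $\vp\in\cH_t(x,y)$,
\begin{align*}
p_t^b(x,y)\ge C^{-1}t^{-d/2}\omega_\delta(\vp)^{-C}e^{-(1+\ep)\overline J_\delta(\vp)}.
\end{align*}
\end{itemize}
\end{Prop}

We need two lemmas. The first approximates the martingale part by an adapted path of finite energy. It is a variant of the Markovian pursuit of a Wiener process studied by Lifshits and Setterqvist \cite{LS}.

\begin{Lem}\label{pursuit}
Let $\eta,\theta\in(0,1)$. Let $M$ be a continuous martingale on $[0,t]$ with $M_0=0$ and $\rd\langle M\rangle_s=a_s\rd s$, where $\ua I\le a_s\le\oa I$. There is an adapted absolutely continuous process $h$ such that $h_0=0$, $\|M-h\|_t\le\eta\sqrt t$ and
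\begin{align*}
\e[e^{\theta\cE_t}]\le C,\qquad\text{where}\quad\cE_s:=\frac12\int_0^s\langle a_r^{-1}\dot h_r,\dot h_r\rangle\rd r .
\end{align*}
\end{Lem}

\begin{proof}
Put $r_0=\eta\sqrt t$, $L=2/(1-\theta)$ and $\Psi(z)=-L\log(1-|z|^2/r_0^2)$ for $|z|<r_0$. Then $\nabla\Psi(z)=2Lz/(r_0^2-|z|^2)$ and
\begin{align*}
\nabla^2\Psi=\frac{2L+|z||\nabla\Psi|}{r_0^2}I+\frac1L\nabla\Psi\nabla\Psi^\top .
\end{align*}
By Young's inequality,
\begin{align*}
\mathrm{tr}(a_s\nabla^2\Psi)\le\frac2L\langle a_s\nabla\Psi,\nabla\Psi\rangle+\frac Ct .
\end{align*}
We solve the random ordinary differential equation $\dot h_s=a_s\nabla\Psi(M_s-h_s)$, $h_0=0$, as long as $Y=M-h$ stays in $\{|z|<r_0\}$. Let $\rho_n=\inf\{s:\Psi(Y_s)=n\}\wedge t$. For $s\le\rho_n$, It\^o's formula gives
\begin{align*}
\int_0^s\langle\nabla\Psi(Y_r),\rd M_r\rangle-\cE_s
&=\Psi(Y_s)+\cE_s-\frac12\int_0^s\mathrm{tr}\big(a_r\nabla^2\Psi(Y_r)\big)\rd r\\
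&\ge\Psi(Y_s)+\theta\cE_s-C .
\end{align*}
The left hand side is the logarithm of a stochastic exponential. Hence $\e[\exp(\Psi(Y_{\rho_n})+\theta\cE_{\rho_n})]\le C$. In particular $\p(\Psi(Y_{\rho_n})=n)\le Ce^{-n}$, so $h$ is almost surely defined on all of $[0,t]$. Monotone convergence completes the proof.
\end{proof}

The second lemma is a tube estimate. Its proof is a control argument, as in \cite{Sh}, with a steering drift of Brownian bridge type, as in \cite{DH}.

\begin{Lem}\label{tube}
Let $b$ be bounded, $\ep,\eta\in(0,1)$ and $0<\tau\le s\le T$. Let $\vp$ be absolutely continuous on $[0,s]$ with $\vp_0=x$. Suppose that
\begin{align*}
\frac12\int_0^s|\dot\vp_r-b(r,w)|^2_{r,w_r}\rd r\le I<\infty
\end{align*}
whenever $w_0=x$ and $\|w-\vp\|_s\le\eta\sqrt s$. Then
\begin{align*}
\p^b\big(\|X-\vp\|_s<\eta\sqrt s,\ |X_s-\vp_s|\le\sqrt\tau\big)\ge C^{-1}(\tau/s)^Ce^{-(1+\ep)I}.
\end{align*}
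\end{Lem}

\begin{proof}
Denote the event by $G$. For $L\ge1$ put $k_r=L/(s+\tau-r)$, $\rho=\inf\{r:|X_r-\vp_r|=\eta\sqrt s\}\wedge s$, and
\begin{align*}
u_r=\sigma(r,X_r)^{-1}\big(\dot\vp_r-b(r,X)-k_r(X_r-\vp_r)\big)\1_{\{r\le\rho\}} .
\end{align*}
Since $\int_0^s|u_r|^2\rd r$ is bounded, $\widetilde W=W-\int_0^\cdot u_r\rd r$ is a Brownian motion under the corresponding Girsanov measure $\widetilde\p$. Let $Y$ solve $\rd Y_r=-k_rY_r\rd r+\sigma(r,X_r)\rd\widetilde W_r$ with $Y_0=0$. Then $Y=X-\vp$ on $[0,\rho]$. Moreover
\begin{align*}
Y_r=(s+\tau-r)^L\int_0^r(s+\tau-v)^{-L}\sigma(v,X_v)\rd\widetilde W_v,\qquad\text{so}\quad\widetilde\e|Y_r|^2\le\frac{d\oa(s+\tau-r)}{L}.
\end{align*}
The drift of $|Y|^4$ is at most $6d\oa|Y|^2$. Optional stopping and Chebyshev's inequality give
\begin{align*}
\widetilde\p(\|Y\|_s\ge\eta\sqrt s)\le\frac{12d^2\oa^2}{\eta^4L},\qquad\widetilde\p(|Y_s|>\sqrt\tau)\le\frac{d\oa}{L}.
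\end{align*}
We fix $L$, depending only on $d,\oa,\eta$, such that $\widetilde\p(G)\ge3/4$.

Let $\Xi=\int_0^sk_r^2|Y_r|^2\rd r$ and $\ell=\log(2s/\tau)\ge\log2$. Then $\widetilde\e[\Xi]\le C\ell$ and $\frac12\int_0^s|u_r|^2\rd r\le(1+\ep/2)I+C\Xi$. By Chebyshev's inequality, there is a subset of $G$ of $\widetilde\p$-probability at least $1/2$ on which $\Xi\le C\ell$ and
\begin{align*}
\int_0^s\langle u_r,\rd\widetilde W_r\rangle\le C(I+\ell)^{1/2}\le\frac{\ep}{2}I+C\ell .
\end{align*}
On this subset,
\begin{align*}
\frac{\rd\p^b}{\rd\widetilde\p}=\exp\Big(-\int_0^s\langle u_r,\rd\widetilde W_r\rangle-\frac12\int_0^s|u_r|^2\rd r\Big)\ge e^{-(1+\ep)I-C\ell},
\end{align*}
which proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition \ref{given} (i)]
We may assume that $\Sigma_R<\infty$. Fix $\eta\in(0,\ep/40)$ so small that the factor in \eqref{metric} is at most $1+\ep/3$ for $|z-z'|\le11\eta\sqrt T$. Let $A$ have radius at most $\eta\sqrt t$.

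It suffices to estimate the measure of $D=\{X_t\in A,\ R\le X_t^*\le n\}$ uniformly in $n$. By locality we may work under the probability measure $\p=\p^{b_n}$, where $b_n(s,w)=b(s,w)\1_{\{w^*_s\le n\}}$. Let $M=X-x-\int_0^\cdot b_n(s,X)\rd s$ and $\theta=1-\ep^2$. Take $h$ and $\cE$ from Lemma \ref{pursuit}, applied with $(1+\theta)/2$ in place of $\theta$.

For a path $w$ put
\begin{align*}
\Omega(w)=1+\sqrt t\,\sup|b(s,w')-b(s,w'')|,
\end{align*}
where $s\le t$, and $w',w''$ start at $x$ and lie in the open ball of radius $\delta/2$ around $w$. The function $\Omega$ is finite and lower semicontinuous, hence Borel.

Put $s_j=t-\eta^24^{-j}t$ for $j\ge0$, and
\begin{align*}
N_j=\Big\{\sup_{s_j\le r\le s_{j+1}}|M_r-M_{s_j}|>\eta2^{-j/2}\sqrt t\Big\},\qquad G_j=D\cap\{\Omega(X)\le2^j\}\cap\bigcap_{i\ge j}N_i^c ,
\end{align*}
with $N_{-1}=G_{-1}=\emptyset$. The exponential martingale inequality gives $\p(N_j)\le Ce^{-2^j/C}$. Hence $G_j$ increases to $D$ almost surely. On $G_j$ we have
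\begin{align}\label{osc}
\sup_{s_j\le r\le t}|M_r-M_{s_j}|\le4\eta\sqrt t .
\end{align}

\emph{Step 1.} We show that, almost surely on $G_j$,
\begin{align}\label{step1}
1\le\Omega(X)^d\le V_j:=C\Sigma_R\exp(\theta\cE_{s_j}).
\end{align}
Let $\vp^0_r=x+\int_0^rb(u,X)\rd u+h_{r\wedge s_j}$ and $\vp_r=\vp^0_r+\frac rt(y-\vp^0_t)$. By \eqref{osc}, $\|\vp^0-X\|_t\le5\eta\sqrt t$. Thus $|y-\vp_t^0|\le6\eta\sqrt t$ and $\|\vp-X\|_t\le11\eta\sqrt t<\delta/2$. It follows that $\vp\in\cH_t(x,y)$, $\vp_t^*\ge R-\delta$, $X\in\cT_\delta(\vp)$ and $\Omega(X)\le\omega_\delta(\vp)$. Furthermore
\begin{align*}
\dot\vp_r-b(r,X)=\dot h_r\1_{\{r<s_j\}}+(y-\vp^0_t)/t,
\end{align*}
so \eqref{metric} and Young's inequality give $\underline J_\delta(\vp)\le(1+\ep)\cE_{s_j}+C$. Now \eqref{step1} follows from the definition of $\Sigma_R$.

\emph{Step 2.} We show that
\begin{align}\label{step2}
\p(G_j|\mf_{s_j})\le C2^{jd}t^{-d/2}|A| .
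\end{align}
Fix a past on $[0,s_j]$. If none of its continuations lies in $G_j$, there is nothing to prove. Otherwise choose one such continuation $w^0$, and put $c_r=b(r,w^0)$.

Let $w\in G_j$ be any continuation of the same past. As long as $\|w-w^0\|_r\le\delta/4$, we have $|b(r,w)-c_r|\le2^jt^{-1/2}$, because $\Omega(w^0)\le2^j$. For such $r$, \eqref{osc} gives
\begin{align*}
|w_r-w^0_r|\le2^jt^{-1/2}(t-s_j)+8\eta\sqrt t\le9\eta\sqrt t<\delta/4 .
\end{align*}
By continuity these inequalities hold on all of $[s_j,t]$. Hence $|b(r,w)-c_r|\le(t-s_j)^{-1/2}$ along every continuation in $G_j$.

Replace the drift by $c_r$ wherever this last inequality fails. By locality, the conditional probability of $G_j$ does not change. Lemma \ref{step} bounds it by $C_1(t-s_j)^{-d/2}|A|$, which is \eqref{step2}.

\emph{Step 3.} By \eqref{step1}, $G_j\setminus G_{j-1}$ is almost surely contained in
\begin{align*}
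F_j=\{2^{(j-1)d}\le V_j\}\cup\big(\{1\le V_j\}\cap N_{j-1}\big)\in\mf_{s_j}.
\end{align*}
Let $V=C\Sigma_R\exp(\theta\cE_t)$, so that $V_j\le V$. Using \eqref{step2} and summing a geometric series, we obtain
\begin{align*}
\p(D)\le\sum_{j\ge0}\p(F_j\cap G_j)&\le Ct^{-d/2}|A|\,\e\Big[\sum_{j\ge0}2^{jd}\1_{F_j}\Big]\\
&\le Ct^{-d/2}|A|\,\e\Big[V\Big(1+\sum_{j\ge1}2^{jd}\1_{N_{j-1}}\Big)\Big].
\end{align*}
The last sum has bounded moments of every order, and $\e[e^{(1+\theta)\cE_t/2}]\le C$. By H\"older's inequality the expectation is at most $C\Sigma_R$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{given} (ii)]
Only paths in $\cT_\delta(\vp)$ will be counted, so by locality we may assume that $b$ is bounded. Write $J=\overline J_\delta(\vp)$, $\omega=\omega_\delta(\vp)$, $c_r=b(r,\vp)$ and $\Delta(\tau)=\int_{t-\tau}^t|\dot\vp_r-c_r|\rd r$. Hardy's inequality gives
\begin{align*}
\int_0^t\frac{\Delta(\tau)^2}{\tau}\frac{\rd\tau}{\tau}\le4\int_0^t|\dot\vp_r-c_r|^2\rd r\le8\oa J .
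\end{align*}
Let $\tau_1=\delta^2/(N(1+J)\omega^2)$, where the constant $N\ge64$ is chosen below, and let $n=32\oa C_1/\ep$. Then there is $\tau\in[e^{-n}\tau_1,\tau_1]$ such that
\begin{align*}
\Delta(\tau)^2\le\frac{\ep J\tau}{4C_1}.
\end{align*}
In particular $\sqrt\tau\le\delta/8$ and $\Delta(\tau)\le\delta/8$.

Put $s=t-\tau$. By \eqref{metric} and Lemma \ref{tube}, applied with sufficiently small parameters, the event $G=\{\|X-\vp\|_s<\delta,\ |X_s-\vp_s|\le\sqrt\tau\}$ satisfies
\begin{align}\label{G}
\p^b(G)\ge C^{-1}(\tau/t)^Ce^{-(1+\ep/4)J}.
\end{align}

After time $s$, replace $b$ by $c_r$ wherever $|b-c_r|>\tau^{-1/2}$, and let $\p'$ be the new law. Since $\omega t^{-1/2}\le\tau^{-1/2}$, we have $\p'=\p^b$ on $\cT_\delta(\vp)$. Let $A$ be a ball of radius at most $\sqrt\tau$ centred at $y$. On $G$, each $y'\in A$ satisfies $|y'-X_s-\int_s^tc_r\rd r|\le2\sqrt\tau+\Delta(\tau)$. By Lemma \ref{step},
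\begin{align}\label{free}
\p'(X_t\in A|\mf_s)\ge C_1^{-1}e^{-8C_1}\tau^{-d/2}e^{-\ep J/2}|A|\quad\text{on }G .
\end{align}

Let $\rho$ be the first time $r\ge s$ at which $|X_r-\vp_r|=\delta$. On $G\cap\{\rho<t\}$, each $y'\in A$ satisfies $|y'-X_\rho-\int_\rho^tc_r\rd r|\ge\delta-\Delta(\tau)-\sqrt\tau\ge\delta/2$. Lemma \ref{step}, applied at time $\rho$, gives on $G$
\begin{align*}
\p'(X_t\in A,\ \rho<t|\mf_s)&\le C_1|A|\sup_{0<u\le\tau}u^{-d/2}e^{-\delta^2/(4C_1u)}\\
&\le C\tau^{-d/2}e^{-N(1+J)/(8C_1)}|A|,
\end{align*}
with $C$ independent of $N$. We fix $N$ so that this is at most half of the right hand side of \eqref{free}. Paths in $G\cap\{\rho\ge t\}$ belong to $\cT_\delta(\vp)$. Together with \eqref{G}, this yields
\begin{align*}
p_t^b(x,y)\ge C^{-1}t^{-d/2}(\tau/t)^Ce^{-(1+3\ep/4)J}.
\end{align*}
The claim follows from $t/\tau\le C(1+J)\omega^2$, because any fixed power of $1+J$ is at most a constant times $e^{\ep J/4}$.
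\end{proof}

\subsection{Extremal drifts and proof of the main theorem}\label{Sub_ext}

The next two lemmas construct the extremal drifts. The first drift follows a given path, arrives slightly early, and then holds the process near $y$ by the bang--bang rule of \cite{BK,QZ02}.

\begin{Lem}\label{large}
Let $\ep\in(0,1)$, $\delta=\ep\sqrt t$ and $\vp\in\cH_t(x,y)$. Put $I=I^-(\vp;\Phi_{-\delta})$ and $B=\Phi_{-\delta}(\vp^*_t)$. There is a bounded $b\in\cD(\Phi)$ such that
\begin{align*}
p^b_t(x,y)\ge C^{-1}(t^{-1/2}+B)^de^{-(1+\ep)I}.
\end{align*}
\end{Lem}

\begin{proof}
Let $c_s$ be the unique minimizer $\beta$ in the definition of $I$. It is measurable in $s$, and $|c_s|\le\Phi_{-\delta}(\vp_s^*)\le B$. The drift $b^0(s,w)=c_s\1_{\{|c_s|\le\Phi(w_s^*)\}}$ belongs to $\cD(\Phi)$, and it equals $c_s$ whenever $\|w-\vp\|_s\le\delta$. Proposition \ref{given} (ii) gives
\begin{align*}
p_t^{b^0}(x,y)\ge C^{-1}t^{-d/2}e^{-(1+\ep/2)I}.
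\end{align*}
Let $\eta\in(0,\ep/5)$ be a small constant, and let $C_0=2(1+\oa)/\eta$. If $B\sqrt t\le C_0(1+I)$, then $b^0$ has the required property.

Suppose now that $B\sqrt t>C_0(1+I)$. Put $h=\eta\sqrt t/B$ and $t'=t-h$. Then $2B^{-2}\le h\le t/2$, and
\begin{align*}
\int_{t'}^t|\dot\vp_s|\rd s\le Bh+\sqrt{2\oa Ih}\le2\eta\sqrt t .
\end{align*}
Define $b=b^0$ for $s\le t'$, and
\begin{align*}
b(s,w)=-B\frac{w_s-y}{|w_s-y|}\1_{\{w_s\ne y,\ \Phi(w_s^*)\ge B\}},\qquad s>t' .
\end{align*}
The path $\psi_s=\vp_s+\frac s{t'}(y-\vp_{t'})$, $s\le t'$, ends at $y$ and stays within $2\eta\sqrt t$ of $\vp$. If $\eta$ is small enough, \eqref{metric} shows that
\begin{align*}
\frac12\int_0^{t'}|\dot\psi_s-b(s,w)|^2_{s,w_s}\rd s\le(1+\ep/3)I+C\quad\text{whenever }\|w-\psi\|_{t'}\le\eta\sqrt t .
\end{align*}
By Lemma \ref{tube} with $\tau=s=t'$, the event $G=\{\|X-\psi\|_{t'}\le\eta\sqrt t/4\}$ has probability at least $C^{-1}e^{-(1+\ep)I}$. On $G$ we have $|X_{t'}-y|\le Bh/4$ and $X^*_{t'}\ge\vp_t^*-5\eta\sqrt t$. Hence $\Phi(X_s^*)\ge B$ for all $s\ge t'$.

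Put $\ell=4d\oa/B$, $\kappa=B/(4\oa)$, $V(z)=(\ell^2+|z-y|^2)^{1/2}$ and $f=e^{\kappa V}$. On $G$ and after time $t'$, the drift of $f(X)$ at $X_s=z$ is at most
\begin{align*}
\kappa f\Big(-B\frac{|z-y|}{V}+\frac{d\oa}{2\ell}+\frac{\kappa\oa}{2}\Big)=\kappa Bf\Big(\frac14-\frac{|z-y|}{V}\Big)\le\kappa B\Big(e^{3d}-\frac f2\Big).
\end{align*}
Here we used that $|z-y|/V\ge3/4$ if $|z-y|\ge2\ell$, and that $f\le e^{3d}$ otherwise. Since $t-B^{-2}-t'\ge h/2$, we obtain on $G$
\begin{align*}
\e[f(X_{t-B^{-2}})|\mf_{t'}]\le e^{d+\kappa Bh/4}e^{-\kappa Bh/4}+2e^{3d}\le3e^{3d}.
\end{align*}
Thus $|X_{t-B^{-2}}-y|\le C/B$ with conditional probability at least $1/2$. Lemma \ref{step} with $\tau=B^{-2}$ and $c=0$ now gives $p_t^b(x,y)\ge C^{-1}B^d\,\p^b(G)$. Since $B\ge t^{-1/2}$, the proof is complete.
\end{proof}

The second drift depends only on the running maximum. We estimate it through an exponential functional which is affine in the current position, in the manner of the Az\'ema--Yor martingales \cite{AY}.

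\begin{Lem}\label{small}
Let $\ep\in(0,1)$ and $\delta=\ep\sqrt t$. There are a bounded $b\in\cD(\Phi)$ and a path $\vp\in\cH_t(x,y)$ such that
\begin{align*}
p_t^b(x,y)\le Ct^{-d/2}\exp\Big(-\frac{1-\ep}{2\oa}S^+(\vp;\Phi_{-\delta})\Big).
\end{align*}
\end{Lem}

\begin{proof}
Let $r_j=|x|+j\delta/2$ and $B_j=\Phi(r_j)$. Let $k$ be the largest $j\ge1$ with $r_j\le|y|-\delta/2$, and let $k=0$ if there is none. In both cases $|y|<r_k+\delta$.

Lemma \ref{polygon} provides a polygonal path $\vp\in\cH_t(x,y)$ with vertices $\xi_0=x,\xi_1,\dots,\xi_{k+1}=y$, where $|\xi_j|=r_j$ for $j\le k$. Its $j$-th side has duration $t_j$, speed $v_j$ and direction $e_j$. With $\pi_j=(v_j+B_j)e_j$ and some $\lambda\in\real$, it satisfies
\begin{align}\label{EL}
v_j^2-B_j^2=2\lambda\quad(0\le j\le k),\qquad\pi_j-\pi_{j-1}\in[0,\infty)\,\xi_j\quad(1\le j\le k).
\end{align}
Put $\Lambda=\frac12\sum_{j=0}^kt_j|\pi_j|^2$. On the $j$-th side we have $\vp_s^*\le r_j+\delta$, and so
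\begin{align}\label{Lambda}
S^+(\vp;\Phi_{-\delta})\le2\Lambda .
\end{align}
By \eqref{EL}, $|\pi_j|$ is nondecreasing in $j$. If $k=0$, then $\Lambda=t|\pi_0|^2/2$. If $k\ge1$, then $\Lambda\ge t_kv_k|\pi_k|/2\ge\delta|\pi_k|/4$. In both cases $\sqrt t\,|\pi_k|\le C(1+\Lambda)$.

When $w_s^*\ge r_0$, let $j\le k$ be the largest index with $r_j\le w_s^*$, and set
\begin{align*}
b(s,w)=-B_je_j,\qquad\pi(s,w)=\pi_j .
\end{align*}
Otherwise set $b=\pi=0$. Then $b\in\cD(\Phi)$. By \eqref{EL}, $\langle\pi,b\rangle+|\pi|^2/2=\lambda$ along every path started at $x$. The drift $b'(s,w)=b(s,w)+\oa^{-1}a(s,w_s)\pi(s,w)$ is bounded by $2|\pi_k|$, and
\begin{align*}
\oa\log\frac{\rd\p^{b'}}{\rd\p^b}=\int_0^t\langle\pi,\rd X_s-b\,\rd s\rangle-\frac1{2\oa}\int_0^t\langle a\pi,\pi\rangle\rd s\ge\int_0^t\langle\pi,\rd X_s\rangle-\lambda t .
\end{align*}

If $|X_t-y|<\delta/2$, then $|X|$ hits the levels $r_1,\dots,r_k$ at first times $T_1<\dots<T_k\le t$. Since $|X_{T_j}|=|\xi_j|$, \eqref{EL} gives $\langle\pi_j-\pi_{j-1},X_{T_j}\rangle\le\langle\pi_j-\pi_{j-1},\xi_j\rangle$. Summation by parts yields
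\begin{align*}
\int_0^t\langle\pi,\rd X_s\rangle-\lambda t&\ge\langle\pi_k,X_t-y\rangle+\sum_{j=0}^k\big(\langle\pi_j,\xi_{j+1}-\xi_j\rangle-\lambda t_j\big)\\
&=\langle\pi_k,X_t-y\rangle+\Lambda ,
\end{align*}
because $(v_j+B_j)v_j-\lambda=(v_j+B_j)^2/2$. By Corollary \ref{bounded},
\begin{align*}
p_t^b(x,y)\le e^{-\Lambda/\oa}p_t^{b'}(x,y)\le Ct^{-d/2}(1+\Lambda)^de^{-\Lambda/\oa}\le Ct^{-d/2}e^{-(1-\ep)\Lambda/\oa}.
\end{align*}
We conclude by \eqref{Lambda}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The first inequality of \eqref{main_U} follows from Lemma \ref{large}. The second inequality of \eqref{main_L} follows from Lemma \ref{small} and \eqref{euclid}. Both lemmas use bounded drifts.

Now let $b\in\cD(\Phi)$ and $\vp\in\cH_t(x,y)$. On $\cT_\delta(\vp)$ we have $|b(s,w)|\le\Phi_\delta(\vp_s^*)$. Hence $\underline J_\delta(\vp)\ge I^-(\vp;\Phi_\delta)$ and $\omega_\delta(\vp)\le1+2\sqrt t\,\Phi_\delta(\vp_t^*)$. Proposition \ref{given} (i) gives the second inequality of \eqref{main_U}.

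For the remaining inequality we apply Proposition \ref{given} (ii) with $\ep/2$ in place of $\ep$. Writing $m=\vp_t^*$, we have
\begin{align*}
\overline J_{\delta/2}(\vp)\le I^+(\vp;\Phi_\delta),\qquad\omega_{\delta/2}(\vp)\le1+2\sqrt t\,\Phi(m+\delta/2).
\end{align*}
If $m\le|x|+\delta/2$, then $S^+(\vp;\Phi_\delta)\ge t\,\Phi(m+\delta/2)^2$. Otherwise $\vp$ travels a length of at least $\delta/2$ while $\vp_s^*\ge m-\delta/2$. In that case $(u+v)^2\ge4uv$ gives $S^+(\vp;\Phi_\delta)\ge2\delta\,\Phi(m+\delta/2)$.

In both cases $\omega_{\delta/2}(\vp)\le C(1+I^+(\vp;\Phi_\delta))$. The power of $\omega_{\delta/2}(\vp)$ is therefore absorbed by the factor $\exp(\frac\ep2I^+(\vp;\Phi_\delta))$. This proves the first inequality of \eqref{main_L}.
\end{proof}

\section{SDEs with linear and super--linear growth drift}\label{Sec_growth}

\subsection{Gaussian two--sided bound and continuity under linear growth}

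For $K\ge0$ put $m_t=\int_0^te^{Ks}\rd s$ and $v_t^\pm=\int_0^te^{\pm2Ks}\rd s$. In this subsection constants may also depend on $K$.

\begin{Thm}\label{linear}
Suppose that $|b(s,w)|\le K_0+Kw_s^*$ for some $K_0,K\ge0$, and put $B=K_0+K|x|$.
\begin{itemize}
\item[(i)] For each $(t,x)\in(0,T]\times\real^d$, the pdf $p_t^b(x,\cdot)$ is continuous.
\item[(ii)] For each $\ep\in(0,1)$ there is $C$, independent of $K_0$, such that for all $(t,x,y)\in(0,T]\times\real^d\times\real^d$,
\begin{align}
p_t^b(x,y)&\le C\big(t^{-1/2}+B\big)^d\exp\Big(-(1-\ep)\frac{(|y-x|-Bm_t)_+^2}{2\oa v_t^+}\Big),\label{lin_U}\\
p_t^b(x,y)&\ge C^{-1}t^{-d/2}\exp\Big(-(1+\ep)\frac{(|y-x|+Bt)^2}{2\ua v_t^-}\Big).\label{lin_L}
\end{align}
\end{itemize}
\end{Thm}

\begin{proof}
(ii). We apply Theorem \ref{main} to $\Phi(r)=K_0+Kr$, with $\ep/3$ in place of $\ep$. For $\vp\in\cH_t(x,y)$ let $\ell_s=\int_0^s|\dot\vp_r|\rd r$. Then $\Phi_\delta(\vp_s^*)\le B+K\delta+K\ell_s$, and so
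\begin{align*}
\dot\ell_s\le B+K\delta+K\ell_s+\big(|\dot\vp_s|-\Phi_\delta(\vp_s^*)\big)_+ .
\end{align*}
Write $S=S^-(\vp;\Phi_\delta)$. The inequalities of Gronwall and Schwarz give
\begin{align}\label{length}
\ell_t\le(B+K\delta)m_t+(v_t^+S)^{1/2}.
\end{align}
Since $\ell_t\ge|y-x|$ and $m_t^2\le tv_t^+$, it follows that
\begin{align*}
\frac{(|y-x|-Bm_t)_+}{(v_t^+)^{1/2}}\le\sqrt S+KT,\qquad t^{-1/2}+\Phi_\delta(\vp_t^*)\le C(t^{-1/2}+B)(1+\sqrt S).
\end{align*}
Together with \eqref{main_U} and \eqref{euclid}, these imply \eqref{lin_U}.

For \eqref{lin_L}, let $\vp$ run along the segment from $x$ to $y$ with $\ell_s=|y-x|\sinh(Ks)/\sinh(Kt)$, or with $\ell_s=|y-x|s/t$ if $K=0$. Then $\int_0^t(\dot\ell_s+K\ell_s)^2\rd s=|y-x|^2/v_t^-$. Since $v_t^-\le t$,
\begin{align*}
S^+(\vp;\Phi_\delta)^{1/2}\le\frac{|y-x|}{(v_t^-)^{1/2}}+(B+K\delta)\sqrt t\le\frac{|y-x|+Bt}{(v_t^-)^{1/2}}+KT .
\end{align*}
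Now \eqref{lin_L} follows from \eqref{main_L} and \eqref{euclid}.

(i). Let $b_R(s,w)=b(s,w)\1_{\{w_s^*\le R\}}$. By Corollary \ref{bounded}, $p_t^{b_R}(x,\cdot)$ is continuous. By locality, $\p^b=\p^{b_R}$ on $\{X_t^*<R\}$. If $\vp_t^*\ge R-\delta$, then $\ell_t\ge R-\delta-|x|$, so \eqref{length} forces $S\to\infty$ as $R\to\infty$. Hence the quantity $\Sigma_R$ of Proposition \ref{given} (i) tends to $0$, uniformly in $y$ and over $\cD(\Phi)$. Applying that proposition to $b$ and to $b_R$, we get $p_t^{b_R}(x,\cdot)\to p_t^b(x,\cdot)$ in $L^\infty$. Thus the pdf has a continuous version.
\end{proof}

\begin{Rem}
\begin{itemize}
\item[(i)] By Young's inequality, \eqref{lin_U} and \eqref{lin_L} give Gaussian bounds centred at $x$, with factors $\exp(\pm CtB^2)$. This is the form of the bounds in Theorem 3.4 of \cite{TT}. Under the sub--linear growth condition of \cite{TT}, $K$ can be taken arbitrarily small. The coefficient of $|x|^2$ is then arbitrarily small, and the variances are arbitrarily close to $\oa t$ and $\ua t$.

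\item[(ii)] The prefactor, the radius $Bm_t$ and the variance in \eqref{lin_U} are all optimal. More precisely, let $a=\oa I$ and $|y|=|x|+|y-x|$. Then the supremum of $p_t^b(x,y)$ over the class is at least the right hand side of \eqref{lin_U}, with $C$ and $1-\ep$ replaced by $C^{-1}$ and $1+\ep$. To see this, use $\Phi_{-\delta}\ge\Phi-K\delta$ and insert a radial path in \eqref{main_U}. If $|y-x|\le Bm_t$, take $\ell_s=|y-x|m_s/m_t$. Otherwise take
\begin{align*}
\dot\ell_s=B+K\ell_s+e^{K(t-s)}(|y-x|-Bm_t)/v_t^+ .
\end{align*}
The variance in \eqref{lin_L} is attained by the Ornstein--Uhlenbeck process with $b(s,w)=-Kw_s$, $a=\ua I$ and $x=0$.
\end{itemize}
\end{Rem}

\subsection{Necessity of linear growth and non--Gaussian examples}

In this subsection $(t,x)\in(0,T]\times\real^d$ is fixed, and constants may depend on $t$, $x$ and $\Phi$. We use Theorem \ref{main} with $\ep=1/2$.

\begin{Cor}\label{necessity}
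For a nondecreasing $\Phi$, the following are equivalent.
\begin{itemize}
\item[(a)] $\Phi(r)=O(r)$ as $r\to\infty$.
\item[(b)] There is $C$ such that $p_t^b(x,y)\le Ce^{-|y|^2/C}$ for all $b\in\cD(\Phi)$ and $y\in\real^d$.
\item[(c)] There is $C$ such that $p_t^b(x,y)\ge C^{-1}e^{-C|y|^2}$ for all $b\in\cD(\Phi)$ and $y\in\real^d$.
\end{itemize}
\end{Cor}

\begin{proof}
By Theorem \ref{linear}, (a) implies (b) and (c). For the converses, let $r\ge|x|+1$ and let $\mathbf e$ be a unit vector.

Assume (b). Let $\vp$ go straight from $x$ to $(r+\delta)\mathbf e$ in time $t/2$, and then with speed $\Phi(r)$ to $y=(r+\delta+t\Phi(r)/2)\mathbf e$. The second part costs nothing, so $I^-(\vp;\Phi_{-\delta})\le Cr^2$. Comparing \eqref{main_U} with (b) gives $|y|\le Cr$, and hence $\Phi(r)\le Cr$.

Assume (c), and take $y=(2r+\delta)\mathbf e$. Every $\vp\in\cH_t(x,y)$ travels a length of at least $r$ while $\vp_s^*\ge r+\delta$. Hence $S^+(\vp;\Phi_{-\delta})\ge4r\Phi(r)$. Comparing \eqref{main_L} with (c) gives $r\Phi(r)\le Cr^2$.
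\end{proof}

\begin{Eg}
Let $\Phi(r)=(e+r)\log(e+r)$. Then the order of decay depends on time:
\begin{align*}
\sup_{b\in\cD(\Phi)}p_t^b(x,y)=\exp\big(-|y|^{2e^{-t}+o(1)}\big),\qquad|y|\to\infty .
\end{align*}
For the upper bound, let $u_s=(|\dot\vp_s|-\Phi_\delta(\vp^*_s))_+$ and $n_s=e+\delta+|x|+\int_0^s|\dot\vp_r|\rd r+\int_s^tu_r\rd r$. Then $\dot n\le n\log n$, so
\begin{align*}
|y|\le\vp_t^*\le n_t\le\Big(C+\sqrt{tS^-(\vp;\Phi_\delta)}\Big)^{e^t},
\end{align*}
and \eqref{main_U} applies. For the lower bound, go straight to the point $ry/|y|$ in a fixed small time $s$, and then move radially with speed $\Phi_{-\delta}(|\vp|)$. This path ends at $y$ for some $r\sim|y|^{e^{-(t-s)}}$, and it costs at most $Cr^2/s$. Since $s$ is arbitrary, the claim follows.
\end{Eg}

\begin{Eg}
If $\int^\infty\rd r/\Phi(r)<\infty$, then $\sup_{b\in\cD(\Phi)}p_t^b(x,y)=\infty$ for every $y$, even if only bounded drifts are allowed.

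Indeed, fix $r>|x|$ with $\int_r^\infty\rd u/\Phi_{-\delta}(u)\le t/3$, and reach radius $r$ at time $t/3$. From there any radius $m>r$ can be reached by time $2t/3$ at no cost. Monotonicity and integrability give $m/\Phi_{-\delta}(m)\to0$, so for large $m$ the return to $y$ is also free. Thus $I^-$ stays bounded, while the prefactor in \eqref{main_U} tends to infinity.

This is an effect of path dependence. For Markovian drifts and constant $\sigma$, the pdf at $y$ is bounded in terms of the size of the drift near $y$ \cite{KX}.
\end{Eg}

\section{Appendix}

\subsection{On a minimal polygon}

\begin{Lem}\label{polygon}
Let $t>0$, $k\ge0$, $0\le B_0\le\dots\le B_k$ and $|x|=r_0<\dots<r_k$. If $k\ge1$, assume that $r_k<|y|$. Then there are points $\xi_0=x,\xi_1,\dots,\xi_{k+1}=y$ with $|\xi_j|=r_j$ for $j\le k$, times $t_j>0$ with $\sum_{j=0}^kt_j=t$, speeds $v_j\ge0$ and unit vectors $e_j$ with $\xi_{j+1}-\xi_j=t_jv_je_j$, such that \eqref{EL} holds for $\pi_j=(v_j+B_j)e_j$ and some $\lambda\in\real$.
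\end{Lem}

\begin{proof}
For $k=0$ take $t_0=t$, with $e_0$ arbitrary if $x=y$. Let $k\ge1$, and put $F_j(\ell,s)=(\ell+B_js)^2/(2s)$. We minimize
\begin{align*}
\sum_{j=0}^kF_j(|\xi_{j+1}-\xi_j|,t_j)
\end{align*}
over the admissible points and times. The lengths $|\xi_{j+1}-\xi_j|$ are bounded away from $0$. Hence the function is smooth and tends to infinity when some $t_j\to0$, so a minimizer exists.

The derivative in $t_j$ is $(B_j^2-v_j^2)/2$. At the minimizer it does not depend on $j$, which is the first condition in \eqref{EL}. In particular $|\pi_j|\ge|\pi_{j-1}|$. The gradient in $\xi_j$ is $\pi_{j-1}-\pi_j$, so this vector is parallel to $\xi_j$ (trivially so if $d=1$). Thus $\pi_j$ and $\pi_{j-1}$ have the same component orthogonal to $\xi_j$, and $|\langle\pi_j,\xi_j\rangle|\ge|\langle\pi_{j-1},\xi_j\rangle|$. The second condition in \eqref{EL} therefore follows once we know that $\langle e_j,\xi_j\rangle\ge0$ for $1\le j\le k$.

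Suppose that $\langle e_j,\xi_j\rangle<0$. Since $|\xi_{j+1}|>r_j$, the $j$-th side meets the sphere of radius $r_j$ again, at a point $\xi'=\xi_j+uv_je_j$ with $0<u<t_j$. Since $|\xi_{j-1}|<r_j$, the point $\xi_j$ does not lie on the segment from $\xi_{j-1}$ to $\xi'$. Hence $|\xi'-\xi_{j-1}|<t_{j-1}v_{j-1}+uv_j$.

Each $F_i$ is convex and homogeneous of degree one, hence subadditive. It is strictly increasing in $\ell$, and $F_{j-1}\le F_j$. Therefore
\begin{align*}
&F_{j-1}(|\xi'-\xi_{j-1}|,t_{j-1}+u)+F_j(|\xi_{j+1}-\xi'|,t_j-u)\\
&\qquad<F_{j-1}(t_{j-1}v_{j-1},t_{j-1})+F_j(uv_j,u)+F_j((t_j-u)v_j,t_j-u)\\
&\qquad=F_{j-1}(t_{j-1}v_{j-1},t_{j-1})+F_j(t_jv_j,t_j),
\end{align*}
which contradicts minimality.
\end{proof}

\end{document}
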